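\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathcal E}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title{\bf Cigar singularities and local collapsing\\ for the Chern--Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the cigar soliton occurs as a finite-time singularity model of the
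Chern--Ricci flow on a compact complex surface, so that Perelman's no local
collapsing theorem fails for this flow. The initial metric can be arbitrarily
close to a K\"ahler--Einstein metric, and in higher dimensions there are balanced
examples.
\end{abstract}

\section{Introduction}

Let $X$ be a compact complex manifold of dimension $n$. A family of Hermitian
metrics $\om(t)$, $t\in[0,T)$, is a \emph{Chern--Ricci flow} if
\begin{equation}\label{crf}
\partial_t\om=-\Ric(\om)=i\partial\bar\partial\log\om^n .
\end{equation}
For K\"ahler initial data this is the Ricci flow. In dimension one, if we identify
the form $\frac i4u\,dz\wedge d\bar z$ with the metric $u|dz|^2$, it reads
$u_t=\Delta\log u$. Two basic solutions are the shrinking sphere and the
\emph{cigar}, given respectively by
\begin{equation}\label{cigar}
u=\frac{8(1-t)}{(1+|z|^2)^2}\qquad\text{and}\qquad u=\frac1{e^{4t}+|z|^2}.
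\end{equation}
The sphere, times a flat factor, is a familiar blow-up limit at finite-time
singularities. Hamilton \cite{Ham} conjectured that for the Ricci flow on a closed
manifold the cigar never arises in this way. Perelman \cite{Per} proved this with his
no local collapsing theorem: on a finite time interval, a small ball of radius $r$
on which $|\Rm|\le r^{-2}$ has volume at least $\kappa r^{2n}$, for a fixed
$\kappa>0$. The cigar violates every such bound along its cylindrical end.
Perelman's theorem is the starting point for blow-up analysis of the
K\"ahler--Ricci flow.

The flow \eqref{crf} was introduced by Gill \cite{Gill} and Tosatti--Weinkove
\cite{TW1}, and much of the K\"ahler theory carries over to it. The maximal
existence time has a cohomological description \cite{TW1}, the Chern scalar
curvature blows up if that time is finite \cite{GS}, and on surfaces, under suitable
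hypotheses, the flow contracts exceptional curves \cite{TW2}. See \cite{TW3} for a
survey. However, no substitute for Perelman's entropy is known. To our knowledge it
has been open whether the no local collapsing theorem holds for \eqref{crf}, and
whether the cigar can be ruled out. We answer both questions in the negative.

\begin{thm}\label{mainthm}
Every $C^\infty$ neighbourhood of the K\"ahler--Einstein metric on $\PP^1\times\PP^1$
with $\Ric(\om)=\om$ contains a Hermitian metric whose Chern--Ricci flow has maximal
existence time $T=1$ and has the following property. There are $t_j\to1$ and
$\ep_j\to0$ such that, in suitable holomorphic charts, the flows
$\ep_j^{-1}\om(t_j+\ep_jt)$ converge smoothly locally on $\C^2\times(-\infty,0]$ to the
product of the cigar and flat $\C$.

If $n\ge3$ and $E$ is an elliptic curve, the same holds near the standard product
metric on $\PP^1\times\PP^1\times E^{n-2}$, with flat factor $\C^{n-1}$, for an initial
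metric that is balanced, i.e.\ $d\om^{n-1}=0$, and in particular Gauduchon.
\end{thm}

The flows are exactly K\"ahler in these charts. Torsion therefore vanishes there, and
it does not matter which connection is used in the next statement.

\begin{cor}\label{maincor}
For the flows of Theorem \ref{mainthm} there are times $t_j'\to1$ and balls $B_j$ of
radius $r_j\to0$ in $(X,\om(t_j'))$ such that $\om$ is K\"ahler with
$|\Rm|\le r_j^{-2}$ on $B_j\times[t_j'-r_j^2,t_j']$, but
$r_j^{-2n}\mathrm{Vol}(B_j)\to0$.
\end{cor}

On noncompact real surfaces, cigars are known to model the extinction of Ricci flows
of finite area \cite{DdP,DS2}, and Giesen and Topping \cite{GT} used a sequence of
cigar-like pieces to produce bursts of unbounded curvature. These constructions rely
on the geometry of the initial metric at infinity. Here the cigars must be
manufactured by the flow itself. They will come from the following fact about the
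ordinary Ricci flow.

\begin{thm}\label{discthm}
Let $u|dz|^2$, $t\in(-\infty,0]$, be a rotationally symmetric Ricci flow of nonnegative
curvature on the unit disc, continuous up to the boundary at each time. Suppose that
for some $A$ and all $t$,
\[
|z||\nabla\log u|\le A,\qquad u|_{|z|=1}\le A,\qquad
\log u(0,t)-\log u|_{|z|=1}\ge1 .
\]
Then there are $t_i\to-\infty$ and $r_i\to0$ such that parabolic rescalings of the flow
about $t_i$ converge, in the coordinate $z/r_i$, smoothly locally on
$\C\times(-\infty,0]$ to the cigar.
\end{thm}

Our initial metrics differ from the product metric in that the second sphere has size
$1+\beta$, where $\beta\ge0$ is a small function on the first. The flow then reduces to
a weighted logarithmic diffusion on the first sphere (Section \ref{sec:setup}). As
$t\to1$, the weight draws area towards the zero set of $\beta$, which we call the
\emph{well}. A one-sided differential Harnack estimate for the volume form turns
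weak information about this diffusion into pointwise bounds.

If the well is a very small disc and $\beta$ is constant away from it, then the rest of
the sphere drains into the well by Ricci flow. We show in Section \ref{sec:well} that the
last moments of this process satisfy the hypotheses of Theorem \ref{discthm}, which
is proved in Section \ref{sec:disc}. This gives one approximate cigar.

Afterwards the metric becomes round again, now inside the well, and so we can dig a
new well and repeat. The conformal scale of the new round sphere is at least
$\exp(-C|\log(1-t)|^{1/2})$, whereas the new well only needs depth $1-t$. For this reason
the successive changes to $\beta$ can be made arbitrarily small in $C^\infty$. This
iteration is carried out in Section \ref{sec:proof}.

Finally, we note that our metrics on $\PP^1\times\PP^1$ are not Gauduchon. We do not know
whether local collapsing can occur for Gauduchon metrics in dimension two.

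\section{The flow on a product of spheres}\label{sec:setup}

\subsection{Reduction to a weighted equation}

Let $S=\PP^1$ carry the round metric $g_0=8(1+|w|^2)^{-2}|dw|^2$ of area $8\pi$. Its
K\"ahler form satisfies $\Ric(\om)=\om$. Integrals, gradients and the Laplacian on $S$
refer to $g_0$. Let $\om_1,\om_2$ be the round forms on the two factors of $S\times S$, and
let $\om_3,\dots,\om_n$ be flat forms on the copies of $E$. Given a smooth function
$\beta:S\to[0,\frac12]$ on the first factor, we take as initial metric
\[
\om_1+(1+\beta)\om_2\quad(n=2),\qquad
\om_1+\frac{\om_2}{1-\beta}+(1-\beta)\om_3+\om_4+\dots+\om_n\quad(n\ge3).
\]
The second metric is balanced: in $\om^{n-1}$, the terms containing $\om_1$ are closed,
and the remaining term has constant coefficient.

By \cite[Theorem 1.2]{TW1}, the flow exists and is unique for as long as
$\om(0)-t\Ric(\om(0))$ is positive modulo $i\partial\bar\partial$ of a smooth function.
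Here that means $t<1$. By uniqueness, the potential of the flow is a function on the
first factor. So the coefficient of $\om_2$ decreases at unit rate, and those of
$\om_3,\dots,\om_n$ do not change. Put
\[
\tau=1-t=e^{-s},\qquad K=\frac1{1+(e^s-\iota)\beta},
\]
where $\iota=0$ if $n=2$ and $\iota=1$ otherwise. The product of the coefficients of
$\om_2,\dots,\om_n$ is then $\tau/K$. If the metric on the first factor is
$g(t)=\tau\rho\,g_0$, then \eqref{crf} becomes
\begin{equation}\label{eq}
\rho_s=\Delta\psi+\rho-1,\qquad \psi=\log\frac\rho K,\qquad \int\rho=8\pi,
\end{equation}
with $\rho=1$ at $s=0$. Note that
\begin{equation}\label{Kprop}
0<K\le1,\qquad -1\le\partial_s\log K\le0 .
\end{equation}
Where $\beta$ is locally constant, $g(t)$ is a Ricci flow and $\om(t)$ is a K\"ahler
product.

Equation \eqref{eq} is invariant under translations of $s$. It is also invariant under
M\"obius transformations, acting by pull-back on the metric $\rho g_0$ and on the function
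$K$. We refer to such a pull-back as a change of \emph{frame}.

\begin{defn}
An \emph{$N$-cigar} consists of a closed disc in $S$ on which $\beta$ is a positive
constant, a holomorphic coordinate identifying it with $\{|z|\le N\}$, a time $t_*$ and a
scale $\ep<\tau(t_*)/N$, such that $\ep^{-1}g(t_*+\ep t)$ is defined for $t\in[-N,0]$ and
is at $C^N$ distance less than $1/N$ from the cigar in \eqref{cigar}.
\end{defn}

Our goal is a single $\beta$ whose flow has an $N$-cigar for every $N$.

\subsection{A one-sided Harnack estimate}

The Chern scalar curvature $R=-\partial_t\log\om^n=(2-\psi_s)/\tau$ satisfies
$\partial_tR=\Delta_\om R+|\Ric|^2$. As $\Ric$ has rank at most two, the maximum
principle gives $R\ge-2/t$. Hence, for $s\ge1$,
\begin{equation}\label{harnack}
\psi_s\le4,\qquad\text{and so}\qquad \rho_s\le4\rho,\quad \Delta\psi\le3\rho+1,\quad
\|\Delta\psi\|_{L^1}\le64\pi .
\end{equation}
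From now on a \emph{solution} is a smooth positive pair $(\rho,K)$ satisfying
\eqref{eq}, \eqref{Kprop} and \eqref{harnack} on some time interval. Let $\Phi$ be the
function of mean zero with $-\Delta\Phi=\rho-1$. For two densities put
$\|\rho-\rho'\|_*=\|\nabla(\Phi-\Phi')\|_{L^2}$. This is unchanged if both densities are
moved to another frame.

The next proof bounds $\psi$ by its average over earlier times, which is a combination
of potentials. A similar use of the potential appears in \cite{TY}.

\begin{lemma}\label{suplem}
Suppose a solution satisfies $\|\rho-1\|_*\le A$ and $\mathrm{Area}\{K\ge1/A\}\ge1/A$ at
all times in $[s-2,s]$. Then $|\psi(s)|\le C(A)$.
\end{lemma}

\begin{proof}
By \eqref{harnack}, $\psi$ lies within a universal $L^1$ distance of its mean. Since
$\int Ke^\psi=8\pi$, the hypothesis on $K$ bounds this mean from above. For
$s'\in[s-1,s]$ let $\bar\psi=\int_{s'-1}^{s'}\psi\,ds$. By \eqref{harnack} and \eqref{eq},
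\begin{equation}\label{avg}
\psi(s')\le\bar\psi+2\le C+\Phi(s'-1)-\Phi(s')+\int_{s'-1}^{s'}\Phi\,ds .
\end{equation}
The right-hand side is bounded in $H^1$. So $\rho\le e^\psi$ is bounded in $L^2$ at times
in $[s-1,s]$, by the Moser--Trudinger inequality. Thus $\Phi$ is bounded at those times,
and \eqref{avg} gives $\psi(s)\le C$.

Since $\int e^\psi\ge8\pi$, it follows that $\psi(s)\ge-1$ on a set of definite area.
Hence the mean of $\psi(s)$ is bounded below. Finally $\Delta\psi(s)\le C$, so Green's
formula bounds $\psi(s)$ from below.
\end{proof}

\begin{lemma}\label{cptlem}
Let $(\rho_i,K_i)$ be solutions on intervals exhausting $\R$, with $|\psi_i|$ bounded
uniformly on each compact time interval. Suppose that $K_i\to K$ smoothly locally on
$(S\setminus\{p\})\times\R$, where $K$ is smooth and positive on $S\times\R$. Then a
subsequence converges in the same sense to a solution $(\rho,K)$ on all of $S\times\R$.
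\end{lemma}

\begin{proof}
Away from $p$, the equation $\psi_s=\rho^{-1}(\Delta\psi-1)+1-\partial_s\log K$ is uniformly
parabolic. The convergence follows from the Krylov--Safonov and Schauder estimates. By
dominated convergence, the limit satisfies \eqref{eq} in distributions on $S\times\R$.
Moreover $\int|\nabla\psi_i|^2\le\|\psi_i\|_\infty\|\Delta\psi_i\|_{L^1}$ is bounded. Thus
$\rho$ is a bounded weak solution of a uniformly parabolic equation in divergence form,
and it is smooth by the De Giorgi--Nash and Schauder estimates.
\end{proof}

We will also need to compare flows with different weights. The gain $c>0$ below is
essential. The proof, which does not use \eqref{harnack}, is in the appendix.

\begin{lemma}\label{distlem}
Let $(\rho,K)$ and $(\rho',K')$ satisfy \eqref{eq}, and suppose that at each time
$\rho\le A$ in some frame. Then, with $c,C>0$ depending only on $A$,
\[
\frac d{ds}\|\rho-\rho'\|_*^2\le2(1-c)\|\rho-\rho'\|_*^2+C\|\log(K'/K)\|_\infty^2 .
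\]
In particular, if $\rho=\rho'$ initially and $|\log(K'/K)|\le\delta e^s$, then
$\|\rho-\rho'\|_*\le C\delta e^s$.
\end{lemma}

\subsection{Energy and centre of mass}

Define the energy, the dissipation and the forcing by
\[
\E=\int\rho\psi-\frac12\|\rho-1\|_*^2,\qquad D=\int|\nabla(\psi-\Phi)|^2,\qquad
F=-\int\rho\,\partial_s\log K .
\]
The logarithmic Hardy--Littlewood--Sobolev inequality \cite{Be,CL} says that
$\int\rho\log\rho-\frac12\|\rho-1\|_*^2$ is nonnegative; this quantity is also M\"obius
invariant. So $\E\ge0$, and $\E$ does not depend on the frame. Since
$\rho_s=\Delta(\psi-\Phi)$, we have
\begin{equation}\label{energy}
\frac{d\E}{ds}=-D+F,\qquad \|\rho_s\|_*^2=D,\qquad 0\le F\le8\pi .
\end{equation}
Identify $S$ conformally with the unit sphere in $\R^3$ in the standard way, with position
vector $y$. A frame is \emph{centred} if $\int y\rho=0$. Such a frame exists and is unique
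up to rotation. It corresponds to a point $\xi(s)$ of hyperbolic space $\mathbb H^3$, the
conformal barycentre \cite{DE}, and we write $o$ for the point corresponding to the given
frame. Our use of energy and centring follows Struwe's treatment of curvature flows
on the sphere \cite{St}. The following lemma is proved in the appendix.

\begin{lemma}\label{centlem}
If $\E\le A$ at some time, then in a centred frame $\|\rho-1\|_*\le C$ and
$\mathrm{Area}\{K\ge1/C\}\ge1/C$. Moreover $|\xi'|\le C\sqrt D$. Here $C=C(A)$.
\end{lemma}

\begin{cor}\label{control}
Suppose a solution has $\E(s_1)\le A$ and $\int_{s_1}^{s_2}F\le A$. Then
$\int_{s_1}^{s_2}D\le2A$, and $\dist(\xi(s),\xi(s'))\le C(A)|s-s'|^{1/2}$ on $[s_1,s_2]$. At
each time in $[s_1+2,s_2]$ we have $|\psi|\le C(A)$ in a centred frame.
\end{cor}

\begin{proof}
The first two claims follow from \eqref{energy} and Lemma \ref{centlem}. Centred frames at
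times in $[s-2,s]$ therefore differ by M\"obius transformations from a fixed compact set.
So Lemma \ref{suplem} applies in the frame centred at time $s$.
\end{proof}

\section{Cigars in ancient flows on the disc}\label{sec:disc}

In this section we prove Theorem \ref{discthm}. We write a rotationally symmetric Ricci
flow on the disc as $U(dx^2+d\theta^2)$, where $x=-\log|z|\ge0$. With $R$ now denoting
its scalar curvature,
\begin{equation}\label{cyl}
U_t=(\log U)_{xx}=-RU .
\end{equation}
We call $(\log U)_x$ the \emph{slope}. It tends to $-2$ as $x\to\infty$, and
$h=\log U+2x$ equals $\log u$. If the slope is bounded, then by \eqref{cyl} the
integral of $U$ over any interval changes at a bounded rate.

\subsection{Bounds at the origin}

\begin{lemma}\label{tiplem}
For each $A$ there are $\eta,C>0$ with the following property. Suppose that for
$t\in[-2,0]$ we have $R\ge-\eta$, $|(\log U)_x|\le A$, $U(0,t)\ge1/A$ and
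$\int_0^\infty U\le A$. Then $|h|\le C$ for $t\in[-1,0]$.
\end{lemma}

\begin{proof}
The hypotheses give $U\le C$, and at each time $U\le U(0,t)/2$ somewhere in $[0,2A^2]$. So
the slope is at most $-2c$ at some point of that interval, where $c=c(A)>0$. By
\eqref{cyl} the slope can increase by at most $\eta A$ afterwards. If $\eta A\le c$, then
$U\le Ce^{-cx}$.

Now $h_x=\int_x^\infty RU\ge-Ce^{-cx}$, which gives the lower bound. Also
\[
\int_{t-1}^th_x\,dt=\int_x^\infty\big(U(t-1)-U(t)\big)\le Ce^{-cx}.
\]
So $\int_{t-1}^th\,dt\le C$, and the upper bound follows from $h_t\le\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{discthm}}

Since $R\ge0$, the function $\log U$ is concave in $x$. As $t\to-\infty$, $U$ increases to a
limit $U_\infty\le Ce^{Cx}$. Integrating \eqref{cyl} over $[t-1,t]$ shows that
$\log U_\infty$ is affine, say with slope $q$. By concavity, $(\log U)_x\to q$ at each $x>0$.
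We claim that $q=0$.

\medskip\noindent\emph{Step 1: $q\ge0$.}
If $q<0$, then $\int_1^\infty U$ is bounded. Its time derivative tends to $-2-q$, so
$q=-2$. Then $h$ increases to a constant as $t\to-\infty$. This contradicts
$h(\infty,t)-h(0,t)\ge1$.

\medskip\noindent\emph{Step 2: $q\le0$.}
Suppose that $q>0$. We will show that
\begin{equation}\label{loglog}
\log U(1,-L)-\log U(1,-L/2)\ge\frac c{\log L}
\end{equation}
for all large $L$. Summing over $L=2^k$ then contradicts $U_\infty(1)<\infty$. The constants
below do not depend on $L$.

Let $U_1=U(\cdot,-L)$ and $\mu=-(\log U_1)_{xx}\ge0$. For large $L$ there is a point $a>1$
at which $U_1$ has slope $q/2$, and $\int_1^a\mu\ge q/4$. We have $\int U_1\le CL$, and
hence $U_1\le CL$. As the slope is at least $q/2$ on $[0,a]$, it follows that
\[
a\le C\log L,\qquad U_1\le C_1Le^{-q(a+1-x)/2}\quad\text{on }[0,a+1].
\]
Let $\Lambda\ge2$ be a constant to be chosen. Put $\lambda=\Lambda/L$ and
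$V=C_1\Lambda e^{-q(a+1-x)/2}$, so that $V\ge\lambda U_1$. For $t\in[-L,-L/2]$, the function
$W=\log(U_1/U)$ is nonnegative and nondecreasing in $t$, and
\[
(U_1-U)_t=\mu+W_{xx},\qquad 0\le U_1-U\le U_1\min\{W,1\}.
\]
Multiply the equation by $\lambda e^{-\lambda(t+L)}$ and integrate by parts in time. We find
that $v=\int_{-L}^{-L/2}\lambda e^{-\lambda(t+L)}W\,dt\ge0$ satisfies
\begin{equation}\label{ode}
-v''+Vv\ge\tfrac12\mu-e^{-\Lambda/2}V\qquad\text{on }(0,a+1).
\end{equation}

Let $G$ be the Dirichlet Green function of $-\partial_x^2+V$ on this interval, with pole at
$1$. Comparison with the case $V=0$ gives $G\le(a+1-x)/(a+1)$, and so
$\int GV\le C\Lambda/(a+1)$. For a lower bound, let $\varphi_0$ and $\varphi$ solve
$\varphi''=V\varphi$ with
\[
\varphi_0(0)=0,\quad\varphi_0'(0)=1,\qquad\varphi(a+1)=0,\quad\varphi'(a+1)=-1 .
\]
Then $G(x)=\varphi_0(1)\varphi(x)/\varphi(0)\ge1/\varphi(0)$ on $[1,a]$. Because $V$ is
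increasing, $Q=-\varphi'+\sqrt V\varphi$ satisfies $-Q'\le\sqrt V\,Q$. Also $Q(a+1)=1$. Hence
$-\varphi'\le e^{C\sqrt\Lambda}$ and $\varphi(0)\le(a+1)e^{C\sqrt\Lambda}$. Now \eqref{ode} yields
\[
v(1)\ge\frac1{a+1}\Big(\frac q8e^{-C\sqrt\Lambda}-C\Lambda e^{-\Lambda/2}\Big),
\]
with $C$ independent of $\Lambda$. Fix $\Lambda$ so that the bracket is positive. Since
$v(1)\le W(1,-L/2)$, this proves \eqref{loglog}.

\medskip\noindent\emph{Step 3: the limit.}
Take $t_i\to-\infty$, and points $x_i$ at which the slope at time $t_i$ is $-1$. As $q=0$,
we have $x_i\to\infty$. Put $\ep_i=U(x_i,t_i)$ and
\[
U_i(x,t)=\ep_i^{-1}U(x_i+x,t_i+\ep_it).
\]
By concavity $U_i(x,0)\le e^{-x}$. The slopes are bounded and $U_i(x,t)\ge U_i(x,0)$. So Lemma
\ref{tiplem} applies on each half-line $x\ge-L$ and each bounded time interval. By parabolic
regularity, a subsequence converges smoothly locally to an ancient Ricci flow $\hat U$ on
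$\C$. Its slope lies in $[-2,0]$, again because $q=0$.

The limit has slope $-1$ at $(0,0)$, so it is not flat. It has $\hat U\ge1$ for $x\le0$, so it
is complete. If $x\le0$ and $M=\hat U(x,t)$, then $\hat U$ is comparable to $M$ on
$[x-1,x+1]\times[t-M,t]$, by the remark after \eqref{cyl}. Interior estimates give
$R(x,t)\le C/M\le C$. So the curvature is bounded on compact time intervals. A complete
nonflat ancient Ricci flow on a noncompact surface with this property is a cigar, by the
classification of Hamilton, Daskalopoulos--Sesum and Chu \cite{Ham,DS1,Chu}. Adjusting the
scales by constants brings it to the form \eqref{cigar}.\qed

\section{The flow with a single well}\label{sec:well}

Fix a smooth nondecreasing function $\chi:\R\to[0,1]$ with
\[
\chi=0\ \text{ for }x\le0,\qquad \chi=\exp\big(-|\log x|^{3/2}\big)\ \text{ for small }x>0,
\qquad\chi=1\ \text{ for }x\ge1 .
\]
Given $\ell\ge2$, we regard $\chi$ as a function on $S$ through $x=\ell+\log|w|$. Its zero
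set is the small disc $\{|w|\le e^{-\ell}\}$. For large $s$ we have $\chi\ge e^{-s/2}$
whenever $x\ge\exp(-(s/2)^{2/3})$. Therefore
\begin{equation}\label{wall}
\int_{\{\chi>0\}}\frac1{1+e^s\chi/2}\le C(\ell)\exp(-cs^{2/3})\qquad\text{for }s\ge1 .
\end{equation}

\subsection{Construction of the model}

\begin{lemma}\label{modellem}
For $K=(1+e^s\chi)^{-1}$ there is a unique solution on $S\times\R$ with
$\|\rho-1\|_*=O(e^s)$ as $s\to-\infty$. It is rotationally symmetric. For each $s_1$, it
satisfies $|\psi|\le C(s_1)$ on $\{s\le s_1\}$, with $C(s_1)$ independent of $\ell$.
\end{lemma}

\begin{proof}
Solve \eqref{eq} with $\rho=1$ at a time $s_0\le-1$. Up to a translation of $s$, this is
the flow of Section \ref{sec:setup} with $n=2$ and $\beta=e^{s_0}\chi$. Comparing with
$\rho=K=1$ in Lemma \ref{distlem} gives $\|\rho-1\|_*\le Ce^s$, with $C$ universal. Lemmas
\ref{suplem} and \ref{cptlem} provide a limit along a sequence $s_0\to-\infty$, with the
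stated bounds.

If $\rho'$ is another such solution, then $e^{-(1-c)s}\|\rho-\rho'\|_*$ is nonincreasing for
$s\le0$, by Lemma \ref{distlem}. It tends to zero as $s\to-\infty$. So $\rho'=\rho$ for
$s\le0$, and then for all $s$.
\end{proof}

We call this solution the \emph{$\ell$-model}. We associate to it the metrics $\tau\rho g_0$,
where $\tau=1-t=e^{-s}$, with $\chi$ in the role of $\beta$. Write
\[
\rho g_0=U(dx^2+d\theta^2),\qquad\Psi=\log\frac UK,\qquad m=\int_{-\infty}^xU\in(0,4).
\]
Thus $U=2\rho\sech^2(x-\ell)$, and \eqref{eq} reads
\begin{equation}\label{meq}
U_s=\Psi_{xx}+U,\qquad m_s=\Psi_x+m-2 .
\end{equation}
By \eqref{harnack} we have $\Psi_{xx}\le3U$. Also $\Psi_x\to\mp2$ as $x\to\pm\infty$, and
$\int_{-1}^0e^\Psi\le4$. Hence, with a universal constant,
\begin{equation}\label{slope}
|\Psi_x|\le C,\qquad\Psi(0,s)\le C .
\end{equation}

\subsection{The area drains into the well}

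Let $h=\Psi+2x$, which has a finite limit as $x\to\infty$, and put
$\osc(s)=h(\infty,s)-h(1,s)$.

\begin{lemma}\label{drainlem}
The $\ell$-model satisfies $h_x\ge0$, $\liminf_{s\to\infty}\osc(s)=0$ and
$\int_0^\infty F<\infty$.
\end{lemma}

\begin{proof}
We first show that $\nu=m_s$ is nonnegative. Since $\partial_s\log K=K-1$, differentiating
\eqref{meq} gives
\[
\nu_s=(\nu_x/U)_x+\nu-K_x,\qquad K_x\le0 .
\]
For the approximating solutions in Lemma \ref{modellem}, we have $\nu=-(\log K)_x\ge0$ at
time $s_0$, and $\nu\to0$ as $x\to\pm\infty$. So $\nu\ge0$ by the maximum principle, and this
passes to the limit. In particular $h_x=4-m+m_s\ge0$.

By \eqref{slope}, $U=Ke^\Psi\to0$ locally uniformly on $\{x>0\}$ as $s\to\infty$. Since $m$ is
nondecreasing in $s$, no area escapes to $x=+\infty$. Thus $m\to4$ for each $x>0$, and
$J(s)=\int_0^\infty(4-m)\,dx$ decreases to zero. Now
\[
\osc(s)\le h(\infty,s)-h(0,s)=J-J',
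\]
which proves the second claim. Averaging over $[s-1,s]$ and using $h_s=\psi_s\le4$, we also get
$h\le C+2J(s-1)$. So $h$ is bounded above for $s\ge0$. As $K_s=-K(1-K)$,
\[
\int_0^\infty F\,ds=2\pi\int_0^\infty\!\!\int_0^\infty K(1-K)e^{h-2x}\,dx\,ds
\le C(\ell)\int_0^\infty e^{-2x}dx<\infty.\qedhere
\]
\end{proof}

\subsection{Appearance of a cigar}

\begin{prop}\label{onecigar}
For every $N$ there is an $\ell$ such that the $\ell$-model has an $N$-cigar in $\{x>2\}$.
\end{prop}

\begin{proof}
By Lemma \ref{modellem}, $\osc(s)\ge4\ell-C(s_1)$ for $s\le s_1$. So by Lemma \ref{drainlem},
for large $\ell$ there is a first time $s_\ell$ at which $\osc=1$, and $s_\ell\to\infty$ as
$\ell\to\infty$. Put $\tau_\ell=e^{-s_\ell}$ and $\ep_\ell=\tau_\ell U(1,s_\ell)$. By
\eqref{slope}, $\ep_\ell/\tau_\ell\le Ce^{-s_\ell}\to0$. For $x\ge1$ and $t\le0$, define
\[
U_\ell(x,t)=\ep_\ell^{-1}\tau\,U(x,-\log\tau),\qquad\text{where }\tau=\tau_\ell-\ep_\ell t .
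\]
This is a Ricci flow on the disc $\{x\ge1\}$, because $K$ is constant in space there. Its
slope is bounded by \eqref{slope}, and its scalar curvature is at least
$-3\ep_\ell/\tau_\ell$ by \eqref{harnack}. From $\osc(s_\ell)=1$ and $h_x\ge0$ we get
$U_\ell(x,0)\le e^{3-2x}$. Hence $\int_1^\infty U_\ell\le C(1+|t|)$.

Next we control the boundary values, using the area stored in the well. By \eqref{slope},
$M=\int_{-1}^0\tau U\,dx$ is comparable, with universal constants, to
\[
\tau e^{\Psi(1,s)}=(1+e^s)\,\tau U(1,s).
\]
In particular $M/\ep_\ell\to\infty$ at time $s_\ell$. By \eqref{meq} and \eqref{slope},
$|dM/d\tau|\le C$. So on a bounded range of $t$, each of $M$ and $1+e^s$ changes by a factor
$1+o(1)$. It follows that $C^{-1}\le U_\ell(1,t)\le C$ on that range for large $\ell$, where
$C$ does not depend on the range.

By Lemma \ref{tiplem} and parabolic regularity, a subsequence of $U_\ell$ converges to an
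ancient Ricci flow on the disc with $R\ge0$. The convergence is smooth in the interior, and by
the slope bound it is uniform up to the boundary. The limit has bounded slope and bounded
boundary values. It satisfies the last hypothesis of Theorem \ref{discthm} because $s_\ell$
was the first time at which $\osc=1$. Theorem \ref{discthm} now shows that, after rescaling,
a compact part of this limit in $\{x>2\}$ is as close to the cigar as we wish. The same is then
true of $U_\ell$ for large $\ell$ in the subsequence. The condition on the scale holds since
$\ep_\ell/\tau_\ell\to0$.
\end{proof}

\section{Infinitely many cigars in one flow}\label{sec:proof}

We call a smooth function $\beta:S\to[0,\frac12)$ \emph{tame} if its zero set $Z$ is a closed
round disc or all of $S$, if for some $A$
\begin{equation}\label{tail}
\int_{S\setminus Z}K\le A\exp(-s^{2/3}/A)\qquad\text{for }s\ge1,
\end{equation}
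and if its flow satisfies $\int_0^\infty F<\infty$. For example, $\beta=0$ is tame.

\subsection{Return to the round sphere}

The first lemma shows that finiteness of $\int F$ can be detected at a finite time.

\begin{lemma}\label{traplem}
For each $A$ there is an $s_*(A)\ge1$ with the following property. Suppose a solution on
$[1,\infty)$ has $K=1$ on $Z$ and satisfies \eqref{tail}. If $\E(s_1)\le A$ and
$\dist(\xi(s_1),o)\le A\sqrt{s_1}$ for some $s_1\ge s_*$, then $\int_{s_1}^\infty F<\infty$.
\end{lemma}

\begin{proof}
By \eqref{energy}, $\int_{s_1}^{s_1+2}F\le16\pi$. Consider times $s\ge s_1+2$ for which
$\int_{s_1}^sF\le16\pi+1$. Corollary \ref{control} gives $\dist(\xi(s),o)\le C\sqrt s$, and
$\psi\le C$ in a centred frame. The change of frame has Jacobian at most $e^{2\dist(\xi,o)}$, so
$\psi\le C\sqrt s$ in the given frame. Hence
\[
F\le\int_{S\setminus Z}Ke^\psi\le A\exp\big(C\sqrt s-s^{2/3}/A\big),
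\]
with $C=C(A)$. If $s_*$ is large, the integral of the right-hand side over $[s_*,\infty)$ is less
than $\frac12$. So $\int_{s_1}^sF$ never reaches $16\pi+1$.
\end{proof}

\begin{lemma}\label{roundlem}
Let $\beta$ be tame. There are times $s_i\to\infty$ and M\"obius transformations $\gamma_i$ such
that:
\begin{enumerate}
\item[(a)] $\|\gamma_i^{-1}\|_{C^k}\le\exp(C_k\sqrt{s_i})$ for each $k$;
\item[(b)] the sets $\gamma_i^{-1}(S\setminus Z)$ are empty or shrink to a point $p$;
\item[(c)] in the frame $\gamma_i$, we have $\|\rho(s_i+s)-1\|_*\to0$ locally uniformly in $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Corollary \ref{control}, $\int_1^\infty D<\infty$. Choose $s_i\to\infty$ with $D(s_i)\to0$, and
let $\gamma_i$ give a centred frame at time $s_i$. Then (a) holds, because
$\dist(\xi(s),o)\le C\sqrt s$.

We work in these frames at the times $s_i$, passing to subsequences freely. The functions $\psi$
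are bounded, the potentials $\Phi$ converge in $C^1$, and $\psi-\Phi$ converges in $H^1$ to a
constant. The discs $\gamma_i^{-1}(Z)$ converge to a set $Z_\infty$, which is a point, a disc or
$S$. By (a) and \eqref{tail}, $K$ converges in $L^1$ to the indicator function of $Z_\infty$. So
the limits satisfy
\[
\rho=\mathbf 1_{Z_\infty}e^\psi,\qquad-\Delta\psi=\rho-1,\qquad\int y\rho=0,
\]
and $\psi\in W^{2,r}$ for all $r<\infty$. Clearly $Z_\infty$ is not a point.

Suppose that $Z_\infty$ is a proper disc. We use the argument of Kazdan and Warner \cite{KW}. Let
$y_1$ be the height function along the axis of the disc, so that $\Delta y_1=-y_1$. The vector
field $\nabla y_1$ is conformal, so $\int\Delta\psi\,\langle\nabla y_1,\nabla\psi\rangle=0$. Hence
\[
\int\rho\langle\nabla y_1,\nabla\psi\rangle=\int\langle\nabla y_1,\nabla\psi\rangle=\int y_1\rho=0 .
\]
It follows that $\int_{Z_\infty}\mathrm{div}(e^\psi\nabla y_1)=0$. This is impossible, because
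$\nabla y_1$ crosses $\partial Z_\infty$ in one direction.

Thus $Z_\infty=S$, which is (b). The limit metric then has constant curvature and is centred, so
$\rho=1$. This gives (c) for $s=0$. For other $s$ it follows from $\|\rho_s\|_*^2=D$ and
$\int_1^\infty D<\infty$.
\end{proof}

\subsection{Adding a well}

\begin{prop}\label{stepprop}
Let $\beta$ be tame, with zero set $Z$, and let $N\ge1$. Every $C^\infty$ neighbourhood of $\beta$
contains a tame $\beta'\ge\beta$ such that $\beta'-\beta$ is constant on $S\setminus Z$ and the flow
of $\beta'$ has an $N$-cigar.
\end{prop}

\begin{proof}
Fix $\ell$ from Proposition \ref{onecigar}, and take $s_i,\gamma_i,p$ from Lemma \ref{roundlem}.
Composing the $\gamma_i$ with a fixed rotation, we may assume that $p$ lies on the circle
$\{x=3/2\}$. Set
\[
\beta_i=\beta+e^{-s_i}\chi\circ\gamma_i^{-1}.
\]
By (a), $\beta_i\to\beta$ in $C^\infty$. By (b), for large $i$ the set
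$\gamma_i^{-1}(S\setminus Z)$ lies in $\{1<x<2\}$. So $\beta_i-\beta$ is constant on
$S\setminus Z$, and the zero set of $\beta_i$ is the round disc $\gamma_i(\{x\le0\})$.

Let $(\rho,K)$ and $(\rho_i,K_i)$ be the flows of $\beta$ and $\beta_i$. They have the same initial
density, and $|\log(K_i/K)|\le e^{s-s_i}$. By Corollary \ref{control}, $\rho$ is uniformly bounded
in centred frames. So Lemma \ref{distlem} gives $\|\rho_i-\rho\|_*\le Ce^{s-s_i}$.

From now on we view $(\rho_i,K_i)$ in the frame $\gamma_i$, and translate time so that $s_i$
becomes $0$. By (c),
\[
\|\rho_i(s)-1\|_*\le Ce^s+o(1)
\]
locally uniformly in $s$. By (b), $K_i\to(1+e^s\chi)^{-1}$ smoothly locally away from $p$. Lemmas
\ref{suplem} and \ref{cptlem} give a limit solution along a subsequence, and by Lemma
\ref{modellem} this limit is the $\ell$-model. The convergence is smooth on the disc $\{x\ge2\}$,
where $\beta_i$ is a positive constant. Translation in $s$ is a parabolic rescaling of $g(t)$. So
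the flow of $\beta_i$ has an $N$-cigar for large $i$.

It remains to show that $\beta_i$ is tame. For $s\ge1$ we have $K_i\le(1+e^s\chi/2)^{-1}$, and
$K_i=1$ on $\{x\le0\}$. By \eqref{wall}, the bound \eqref{tail} holds in the present frame and time
variable, with a constant independent of $i$. By Lemma \ref{drainlem} and Corollary \ref{control},
we can enlarge this constant $A$ so that the $\ell$-model satisfies $\E<A$ and
$\dist(\xi,o)<A\sqrt s$ for all $s\ge1$.

Put $s_1=s_*(A)$. At that time $\rho_i$ and $\psi_i$ are bounded and converge almost everywhere, so
their energies and barycentres converge to those of the model. Lemma \ref{traplem} therefore gives
$\int F<\infty$ for the flow of $\beta_i$, once $i$ is large. For fixed $i$, returning to the
original frame and time only changes the constant in \eqref{tail}. We take $\beta'=\beta_i$ for
large $i$.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm} and Corollary \ref{maincor}}

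Start from $\beta^{(0)}=0$. Let $\beta^{(N)}$ be obtained from $\beta^{(N-1)}$ by Proposition
\ref{stepprop}, so that its flow has an $N$-cigar. The disc of this cigar lies outside the zero set
of $\beta^{(N)}$, so all later functions are positive constants on it. On compact subintervals of
$[0,1)$, the flow depends continuously on $\beta$ in $C^\infty$. The $N$-cigar therefore survives
if the sum of the later changes is small enough. Choosing the successive changes sufficiently
small, we obtain a limit $\beta$, as close to $0$ in $C^\infty$ as we wish, whose flow has an
$N$-cigar for every $N$.

Let $t_N$ and $\ep_N$ be the corresponding times and scales. Then $\ep_N\to0$, and so $t_N\to1$,
because the curvature is bounded on compact subintervals of $[0,1)$. Over the disc of the
$N$-cigar, $\om(t)$ is the K\"ahler product of $g(t)$, a round sphere, and a static flat torus if
$n\ge3$. The coefficient of the sphere decreases at unit rate, and at time $t_N$ it is at least
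$1-t_N>N\ep_N$. After rescaling by $\ep_N^{-1}$, the sphere and the torus converge in dilated
holomorphic coordinates to static flat $\C^{n-1}$. This proves Theorem \ref{mainthm}.

The cigar is asymptotic to a flat cylinder, uniformly on bounded time intervals. So for each large
$r$, the limit flow contains a ball of radius $r$ at time $0$ with volume at most $Cr^{2n-1}$, on
which $|\Rm|\le\frac12r^{-2}$ for $t\in[-r^2,0]$. Corollary \ref{maincor} follows from the smooth
convergence by a diagonal argument.\qed

\appendix
\section{Appendix: Proofs of Lemmas}

\subsection{Proof of Lemma \ref{distlem}}

Let $H=\int(\rho-\rho')\log(\rho/\rho')$, which is the sum of the two relative entropies and does not
depend on the frame. By \eqref{eq},
\[
\frac12\frac d{ds}\|\rho-\rho'\|_*^2=\|\rho-\rho'\|_*^2-H+\int(\rho-\rho')\log\frac K{K'} .
\]
Pinsker's inequality gives $\|\rho-\rho'\|_{L^1}\le C\sqrt H$. So the last term is at most
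$\frac12H+C\|\log(K'/K)\|_\infty^2$, and it suffices to prove that $\|\rho-\rho'\|_*^2\le C(A)H$.

We use the duality argument of Bobkov and G\"otze \cite{BG}. Work in a frame with $\rho\le A$, and
let $f$ satisfy $\|\nabla f\|_{L^2}=1$ and $\int f\rho=0$. The mean of $f$ is bounded, so the
Moser--Trudinger inequality gives $\int e^{cf^2}\rho\le C$. As $\int f\rho=0$, it follows that
$\int e^{\theta f}\rho\le8\pi e^{C\theta^2}$ for all $\theta\in\R$. By Jensen's inequality,
\[
\theta\int f(\rho'-\rho)\le\int\rho'\log\frac{\rho'}\rho+C\theta^2\le H+C\theta^2 .
\]
Optimising in $\theta$ and taking the supremum over $f$ gives the claim. The last statement of the
lemma follows by integration.\qed

\subsection{Proof of Lemma \ref{centlem}}

Work in a centred frame, and measure distances in $\R^3$. There is a universal $r\in(0,\frac13)$ such
that every ball of radius $2r$ carries at most two thirds of the total mass $8\pi$. Put
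\[
P(y)=\int_{|y'-y|<r}\log\frac1{|y-y'|}\,\rho(y').
\]
Since $\frac1{3\pi}\cdot\frac{16\pi}3<2$, Jensen's inequality, applied on each ball of radius $r$ as
in Brezis--Merle \cite{BM}, gives $\int e^{P/3\pi}\le C$. By Young's inequality,
$\int\rho P\le3\pi\int\rho\log\rho+C$. The Green function of $S$ is
$\frac1{2\pi}\log\frac1{|y-y'|}$ plus a constant, so
\[
\frac12\|\rho-1\|_*^2\le\frac1{4\pi}\int\rho P+C\le\frac34\int\rho\log\rho+C .
\]
Thus $\E\le A$ bounds each of $\int\rho\log\rho$, $\|\rho-1\|_*$ and $\int\rho\log(1/K)$. The last
bound puts half of the mass in a set $\{K\ge1/C\}$. The first shows that this set has area at least
$1/C$.

An infinitesimal motion of the centre in the direction $e\in\R^3$ changes $\int y\rho$ by a fixed
multiple of $\int(e-\langle e,y\rangle y)\rho$. The matrix $\int(I-y\otimes y)\rho$ is bounded below,
because the bound on $\int\rho\log\rho$ prevents concentration near a pair of antipodal points.
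Meanwhile
\[
\Big|\int y\rho_s\Big|=\Big|\int\langle\nabla y,\nabla(\psi-\Phi)\rangle\Big|\le C\sqrt D .
\]
The implicit function theorem gives $|\xi'|\le C\sqrt D$.\qed

\begin{thebibliography}{99}

\bibitem{Be} W. Beckner, \emph{Sharp Sobolev inequalities on the sphere and the Moser--Trudinger
inequality.} Ann. of Math. {\bf 138} (1993).

\bibitem{BG} S. G. Bobkov and F. G\"otze, \emph{Exponential integrability and transportation cost
related to logarithmic Sobolev inequalities.} J. Funct. Anal. {\bf 163} (1999).

\bibitem{BM} H. Brezis and F. Merle, \emph{Uniform estimates and blow-up behavior for solutions of
$-\Delta u=V(x)e^u$ in two dimensions.} Comm. Partial Differential Equations {\bf 16} (1991).

\bibitem{CL} E. Carlen and M. Loss, \emph{Competing symmetries, the logarithmic HLS inequality and
Onofri's inequality on $S^n$.} Geom. Funct. Anal. {\bf 2} (1992).

\bibitem{Chu} S.-C. Chu, \emph{Type II ancient solutions to the Ricci flow on surfaces.} Comm. Anal.
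Geom. {\bf 15} (2007).

\bibitem{DdP} P. Daskalopoulos and M. del Pino, \emph{Type II collapsing of maximal solutions to the
Ricci flow in $\R^2$.} Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 24} (2007).

\bibitem{DS1} P. Daskalopoulos and N. Sesum, \emph{Eternal solutions to the Ricci flow on $\R^2$.}
Int. Math. Res. Not. (2006).

\bibitem{DS2} P. Daskalopoulos and N. Sesum, \emph{Type II extinction profile of maximal solutions to
the Ricci flow in $\R^2$.} J. Geom. Anal. {\bf 20} (2010).

\bibitem{DE} A. Douady and C. J. Earle, \emph{Conformally natural extension of homeomorphisms of the
circle.} Acta Math. {\bf 157} (1986).

\bibitem{GT} G. Giesen and P. M. Topping, \emph{Ricci flows with bursts of unbounded curvature.} Comm.
Partial Differential Equations {\bf 41} (2016).

\bibitem{Gill} M. Gill, \emph{Convergence of the parabolic complex Monge--Amp\`ere equation on compact
Hermitian manifolds.} Comm. Anal. Geom. {\bf 19} (2011).

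\bibitem{GS} M. Gill and D. Smith, \emph{The behavior of the Chern scalar curvature under the
Chern--Ricci flow.} Proc. Amer. Math. Soc. {\bf 143} (2015).

\bibitem{Ham} R. S. Hamilton, \emph{The formation of singularities in the Ricci flow.} Surveys in
Differential Geometry II, International Press, 1995.

\bibitem{KW} J. L. Kazdan and F. W. Warner, \emph{Curvature functions for compact 2-manifolds.} Ann. of
Math. {\bf 99} (1974).

\bibitem{Per} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric
applications.} arXiv:math/0211159.

\bibitem{St} M. Struwe, \emph{A flow approach to Nirenberg's problem.} Duke Math. J. {\bf 128} (2005).

\bibitem{TY} P. M. Topping and H. Yin, \emph{Sharp decay estimates for the logarithmic fast diffusion
equation and the Ricci flow on surfaces.} Ann. PDE {\bf 3} (2017).

\bibitem{TW1} V. Tosatti and B. Weinkove, \emph{On the evolution of a Hermitian metric by its
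Chern--Ricci form.} J. Differential Geom. {\bf 99} (2015).

\bibitem{TW2} V. Tosatti and B. Weinkove, \emph{The Chern--Ricci flow on complex surfaces.} Compos.
Math. {\bf 149} (2013).

\bibitem{TW3} V. Tosatti and B. Weinkove, \emph{The Chern--Ricci flow.} Rend. Lincei Mat. Appl.
{\bf 33} (2022).

\end{thebibliography}

\end{document}
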